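\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\one{\mathbf{1}}
\def\z{\mathrm{zero}}
\def\AL{\mathrm{AL}}
\def\dAL{\mathrm{dAL}}
\def\BExp{\mathrm{BExp}}
\def\BGeo{\mathrm{BGeo}}
\def\Exp{\mathrm{Exp}}
\def\Geo{\mathrm{Geo}}
\def\Ber{\mathrm{Ber}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary solutions of zero-temperature polymers]{A classification of the stationary solutions\\ of zero-temperature random polymer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all product-form stationary solutions of the zero-temperature directed polymer on $\Z^2$. The joint law of the two edge weights entering a site is arbitrary, and nothing is assumed about densities, moments or supports. Apart from the river delta model and its lattice versions, non-trivial solutions exist exactly when the weights satisfy one basic equation, and they then form a single one-parameter family of exponential tilts of the two weight marginals. We solve this equation when one weight is a Borel function of the other, which gives a zero-temperature counterpart of the Chaumont--Noack theorem. We also solve it for monotone weight functions, where an additional lattice family appears, and for independent weights. In particular, we completely characterise the stationary solutions of the zero-temperature limits of the four beta-gamma polymers, answering a question of Croydon and Sasada.
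\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CS}, Croydon and Sasada constructed stationary measures for four zero-temperature polymer models by relating each to a bijection that preserves independence. Their changes of variables are mostly not injective, so the construction does not show which other stationary measures exist. At positive temperature more is known: Chaumont and Noack \cite{CN} proved, under regularity conditions, that the beta-gamma models are the only stationary polymers in which one edge weight is a function of the other. The purpose of this article is to give a complete characterisation at zero temperature, for arbitrary edge weights.

We begin with the problem. Each site carries an independent copy of a random variable $X\sim\tilde\mu$, and the horizontal and vertical edges entering it have weights $A=u(X)$ and $B=v(X)$. The increments of the passage time evolve by the map
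\[R(a,b,c)=\big(u(a)\wedge(v(a)+b-c),\ (u(a)+c-b)\wedge v(a)\big).\]
As in \cite{CS}, a stationary solution is a triplet of probability measures for which
\begin{equation}\label{inv}
R(\tilde\mu\times\mu\times\nu)=\mu\times\nu .
\end{equation}
Writing $x^\pm=(\pm x)\vee0$, the four maps of \cite{CS} are:
\begin{itemize}
\item $R^\z_{(0,1)}$, with $(A,B)=(X,X)$, which is last passage percolation up to a sign;
\item $R^\z_{(1,0)}$, with $(A,B)=(X,0)$, the first passage or storage model of \cite{DMO};
\item $R^\z_{(1,1)}$, with $(A,B)=(X,X\wedge0)$, the Bernoulli-exponential/geometric polymer (see \cite{T});
\item $\tilde R^\z_{(1,-1)}$, with $(A,B)=(X^-,X^+)$ and $b\ge0\ge c$, the river delta model of \cite{BC}.
\end{itemize}
Solutions for each are listed in \cite[Theorem 4.7]{CS}, but a converse is given only for the first, by means of Crawford's theorem \cite{Cr}. Problem (3) of \cite[Section 6]{CS} concerns the other three, and notes that the list misses a solution from \cite{CG}. Problem (4) raises the question of general techniques.

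Our main result, Theorem \ref{main}, applies to every joint law of $(A,B)$. Write $\alpha,\beta$ for the marginals. Up to simple symmetries, non-trivial solutions exist in exactly two situations. In the first, $A\wedge B=0$ and $A$ is Bernoulli-exponential or Bernoulli-geometric. In the second, the weights live on $G=\R$ or $G=\Z$ and satisfy the \emph{basic equation}
\begin{equation}\label{basic}
e^{-\kappa y}\theta(x-y)\,\alpha(dx)\,\beta(dy)=\P(A\in dx,\,B\ge y)\,dy+\P(A>x,\,B\in dy)\,dx .
\end{equation}
Here $dx$ is Lebesgue or counting measure on $G$, $\kappa>0$, and $\theta$ belongs to an explicit class of convex functions of $e^{-\kappa w}$. The non-trivial solutions are then precisely
\begin{equation}\label{tilt}
\mu(dx)\propto e^{-\sigma x}\alpha(dx),\qquad \nu(dy)\propto e^{-(\kappa-\sigma)y}\beta(dy),\qquad 0<\sigma<\kappa .
\end{equation}

No finite-parameter list can replace \eqref{basic} in general (see Proposition \ref{every}). It can, however, be solved explicitly in the natural special cases. Theorem \ref{rigid} does so when $u(x)=x$ and $v$ is any Borel function, which is the setting of \cite{CN} without regularity assumptions. The same theorem covers all monotone $u$ and $v$, and there a lattice family with an extra Bernoulli parameter appears, which we have not found in the literature. Corollary \ref{indep} treats independent weights. Specialising to the four maps above, we obtain Theorem \ref{four}, which settles Problem (3).

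Several earlier works are close to ours. The Bernoulli-exponential and Bernoulli-geometric solutions were found by Martin \cite{M} for batch queues, and the asymmetric Laplace solutions by Thiery \cite{T}. Bao and Noack \cite{BN} characterised the laws with smooth positive densities whose independence is preserved by the bijection $F_{\AL,\AL}$ of \cite{CS}; see \cite{KNS} for related maps. We do not use that bijection, or address the conjecture about it in \cite{CS}. Ko{\l}odziejek, Sorensen and Zeng \cite{KSZ} study the inverse problem of building a recursion, not in general of polymer form, from prescribed $\mu$ and $\nu$. The description of stationarity by conditional resampling, and its compatibility with exponential tilts, also appear there. Our main step is to show that the polymer form of $R$ forces exponential lower tails, and to read off from these the exact law of the difference of two increments. For this we adapt standard ideas from regular variation. Indeed, $\theta$ is essentially the tail dependence function of extreme value theory (see \cite[Chapter 5]{Res}).

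In Section \ref{s2} we fix notation and introduce four families of solutions. Section \ref{s3} treats solutions that are bounded below, and reduces all others to the basic equation. The classification theorems are stated and proved in Section \ref{s4}, and Section \ref{s5} lists some open problems. The distributions we use are defined in the appendix.

\section{Polymer models}\label{s2}

\subsection{Stationary solutions}

Let $(A,B)$ have an arbitrary law $\pi$ on $\R^2$, with marginals $\alpha,\beta$. Let $(U,V)\sim\mu\times\nu$ be independent of $(A,B)$, and set
\[W:=U-V,\qquad U':=A\wedge(B+W),\qquad V':=(A-W)\wedge B .\]
We call $(\mu,\nu)$ a \emph{solution} for $\pi$ if $(U',V')\sim\mu\times\nu$, which is \eqref{inv}. It is \emph{non-trivial} if neither $\mu$ nor $\nu$ is a point mass. Let $K_w$ be the law of $A\wedge(B+w)$. Since $U'-V'=W$, we have a solution if and only if
\begin{equation}\label{cond}
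\P(U\in\cdot\mid W)=K_W\qquad\text{almost surely.}
\end{equation}

Solutions are preserved by \emph{translation} (adding one constant to $A,U$ and another to $B,V$), by \emph{dilation} (multiplying all variables by a positive constant), and by \emph{reflection} (exchanging $(A,U)$ with $(B,V)$). Objects related by these operations are called \emph{equivalent}.

\begin{rem}
The trivial solutions are easily listed. The pair $(\mu,\delta_c)$ is a solution exactly when $V'=c$, that is, $(A-U)\wedge(B-c)=0$ almost surely. If $\mu$ is not a point mass, then by independence this means that $B=c$ and $U\le A$ almost surely. The remaining trivial solutions follow by reflection.
\end{rem}

We write $F_\mu$ for the distribution function of $\mu$, and put
\[a_+:=\sup\supp\alpha,\qquad b_+:=\sup\supp\beta,\qquad T(x,y):=\P(A\le x\text{ or }B\le y).\]

\subsection{Four families}

In the following list, $\rho,\sigma,\tau>0$, $p,\eta\in[0,1)$ and $q,r\in(0,1)$. We verify later that each entry is a solution.
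\begin{itemize}
\item[(F1)] $A\wedge B=0$ almost surely and, for some $\zeta\ge0$,
\[\alpha=\BExp(\rho,\zeta),\qquad\mu=\BExp(\rho+\sigma,\zeta),\qquad\nu=\AL(\rho,\sigma)\wedge0 .\]
\item[(F2)] $A\wedge B=0$ almost surely and, for some $\zeta>0$,
\[\alpha=\BGeo(p,\zeta),\qquad\mu=\BGeo(pq,\zeta/q),\qquad\nu=\dAL(p,q)\wedge0 .\]
\item[(F3)] $(A,B)=(Y,Y\wedge0)$ with $Y\sim\AL(\rho,\sigma+\tau)$, where $\rho=\infty$ is allowed, and
\[\mu=\AL(\rho+\sigma,\tau),\qquad\nu=\AL(\rho,\sigma)\wedge0 .\]
\item[(F4)] $(A,B)=(Y+\varepsilon,Y\wedge0)$ with $Y\sim\dAL(p,qr)$ and $\varepsilon\sim\Ber(\eta)$ independent, and
\[\mu=\dAL(pq,r)*\Ber\Big(\frac{q\eta}{1-\eta+q\eta}\Big),\qquad\nu=\dAL(p,q)\wedge0 .\]
\end{itemize}
The additional family mentioned in the introduction is (F4) with $\eta>0$. It arises from the monotone functions $u(x)=\lceil x\rceil$ and $v(x)=\lfloor x\rfloor\wedge0$, with $X=Y+\varepsilon/2$.

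\section{Reduction to the basic equation}\label{s3}

Up to reflection, either $\mu$ is bounded below, or both $\mu$ and $\nu$ are unbounded below. In both cases we need a standard fact about Cauchy's equation.

\begin{lem}\label{cauchy}
Let $\Phi$ be positive, monotone and right-continuous on $I=\R$ or $I=[0,\infty)$. Let $D\subseteq[0,\infty)$ contain a positive number, and suppose $\Phi(\cdot+d)/\Phi$ is constant for each $d\in D$. Then there is $\sigma\in\R$ such that $\Phi(x+d)=e^{\sigma d}\Phi(x)$ whenever $x,x+d\in I$ and $d$ lies in the closed group generated by $D$.
\end{lem}

\begin{proof}
By monotonicity, $\sigma:=\lim_{x\to\infty}x^{-1}\log\Phi(x)$ exists, and the constant associated with $d$ is $e^{\sigma d}$. So $e^{-\sigma x}\Phi(x)$ extends to a right-continuous function on $\R$ with every $d\in D$ as a period. Its periods form a group, and if this group is dense then the function is constant.
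\end{proof}

\subsection{Solutions bounded below}

\begin{prop}\label{bdd}
Up to translation and dilation, the triplets $(\pi,\mu,\nu)$ for which $(\mu,\nu)$ is a non-trivial solution and $\mu$ is bounded below are exactly (F1) and (F2).
\end{prop}

\begin{proof}
Take such a solution, translated so that $\inf\supp\mu=0$. From $U'\ge0$ and independence we get $A\ge0$ and $V\le B$. We may therefore also arrange that $\sup\supp\nu=0$, and then $B\ge0$. As $V'\le0$, we have $\P(A>W,\,B>0)=0$. Since $W$ takes values arbitrarily close to $0$, it follows that $A\wedge B=0$ almost surely.

Whenever $A\wedge B=0$ and $U\ge0\ge V$, we have $(U',V')=(A\wedge W,(A-W)\wedge0)$. With $Q:=-V$, the laws of $(U,V)$ and $(U',V')$ then agree on $\{y<0\}$ if and only if
\begin{equation}\label{queue}
\P(Q>t)\,\mu(dx)=\P(W>x+t)\,\alpha(dx),\qquad t\ge0 .
\end{equation}
In that case they also agree on $\{y=0\}$, because $U-V=U'-V'$. So it remains to solve \eqref{queue}.

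Let $H(t):=\P(Q>t\mid Q>0)$. By \eqref{queue}, $\mu$-almost every $x$ satisfies $\P(W>x)>0$ and
\[\P(W>x+t)=\P(W>x)H(t),\qquad t\ge0 .\]
By right-continuity this identity also holds at $x=0$. Hence $H(x)>0$ and $H(x+\cdot)=H(x)H$ for $\mu$-almost every $x$, and in particular $H>0$ everywhere. Let $G$ be the closed group generated by $\supp\mu$, which after a dilation is $\R$ or $\Z$. Lemma \ref{cauchy} gives $\sigma>0$ with $H(x+t)=e^{-\sigma x}H(t)$ for $0\le x\in G$. By \eqref{queue}, $\alpha\propto e^{\sigma x}\mu$. If $G=\Z$, then $A\wedge W\in\Z$ and $\P(A\ge1)>0$, so $W\notin(0,1)$ almost surely. In this case $H(t)=q^{\lfloor t\rfloor}$, where $q:=e^{-\sigma}$.

Thus $Q$ and $W=U+Q$, each conditioned to be positive, have the same exponential or geometric law. Put $n:=\P(Q=0)$ and $n':=\P(W=0)=n\mu\{0\}$. Dividing transforms gives
\begin{equation}\label{transf}
\E e^{-zU}=\frac{\sigma+n'z}{\sigma+nz}\quad(G=\R),\qquad
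\E z^U=\frac{n'+(1-q-n')z}{n+(1-q-n)z}\quad(G=\Z),
\end{equation}
and $0<n<1$ by non-triviality. The first formula yields (F1) with $\rho+\sigma=\sigma/n$. The second shows that $\mu\{j+1\}=s\mu\{j\}$ for $j\ge1$, where $s:=1-(1-q)/n<q$. Necessarily $s\ge0$, and we obtain (F2) with $p=s/q$.

The converse is essentially due to Martin \cite{M}, and we include a short check. For (F1) and (F2), the formulae \eqref{transf} hold, so $\P(W>t)=\P(W>0)H(t)$. Then \eqref{queue} reduces to $\P(W>0)=\P(Q>0)\E e^{\sigma U}$. This follows on letting $t\to\infty$ along $G$ in
\[e^{\sigma t}\P(W>t)=\int e^{\sigma t}\P(Q>t-x)\,\mu(dx),\]
since the integrand is at most $e^{\sigma x}$.
\end{proof}

\subsection{Solutions unbounded below}

Throughout this subsection, $(\mu,\nu)$ is a solution with both $\mu$ and $\nu$ unbounded below. In particular, $W$ is unbounded in both directions.

\begin{lem}\label{tails}
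There exist $\sigma,\tau>0$ such that $\alpha\propto e^{\sigma x}\mu$ and $\beta\propto e^{\tau y}\nu$. After a translation and dilation, there is $G\in\{\R,\Z\}$ carrying all four measures such that, as $t\to\infty$ in $G$,
\begin{equation}\label{rv}
\frac{F_\nu(x-t)}{F_\nu(-t)}\to e^{\sigma x},\qquad\frac{F_\mu(x-t)}{F_\mu(-t)}\to e^{\tau x},\qquad x\in G .
\end{equation}
\end{lem}

\begin{proof}
We always have $U'=A$ or $V'=B$, so $A$ and $B$ are not both constant. By symmetry, suppose $A$ is not constant. Set
\[\Phi_t(x):=F_\nu(x-t)/\P(W\ge t).\]
Then $\Phi_t\mu$ is the law of $U$ given $W\ge t$. By \eqref{cond}, it is within total variation distance $\P(A-B>t)$ of $\alpha$. Hence $\alpha=\varphi\mu$ for some $\varphi$, and $\Phi_t\to\varphi$ in $L^1(\mu)$.

Choose $x_1<x_2$ such that $\alpha$ charges both $(-\infty,x_1]$ and $[x_2,\infty)$. As $\Phi_t$ is non-decreasing,
\[F_\alpha(x_1)-o(1)\le\Phi_t(x_1)\le\Phi_t(x_2)\le1/\mu[x_2,\infty).\]
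So $F_\nu(y+x_2-x_1)/F_\nu(y)$ is bounded as $y\to-\infty$. It follows that, for every fixed $x$, $\Phi_t(x)$ stays away from $0$ and $\infty$ as $t\to\infty$. By Helly's theorem, any sequence tending to infinity has a subsequence $(t_n)$ along which $\Phi_{t_n}$ converges pointwise to a non-decreasing $\Phi:\R\to(0,\infty)$.

For fixed $s$, the function $\Phi_{t_n+s}$ is a constant multiple of $\Phi_{t_n}(\cdot-s)$. Therefore $\Phi(x-s)=\Lambda(s)\varphi(x)$ for $\mu$-almost every $x$, with some $\Lambda(s)\in(0,\infty)$. Let $E$ be a set of full $\mu$-measure on which this holds for all rational $s$. The right-continuous version $\Phi_+$ of $\Phi$ then satisfies
\[\Phi_+(y+x-x')=\Phi_+(y)\,\varphi(x)/\varphi(x'),\qquad y\in\R,\quad x,x'\in E .\]
Let $G_\mu$ be the smallest closed subgroup of $\R$ having a coset that carries $\mu$. By Lemma \ref{cauchy}, there is $\sigma\ge0$ such that $\varphi\propto e^{\sigma x}$ on $E$, and $\Phi_+(x)=e^{\sigma x}\Phi_+(0)$ for $x\in G_\mu$. The first property shows that $\sigma$ does not depend on $(t_n)$. If $\sigma=0$, then $U'$ and $A$ have the same law. As $U'\le A$, this would force $W\ge A-B$ almost surely, which is false. So $\sigma>0$.

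Next, $B$ is not constant. For if, say, $B=0$, then comparing the laws of $(U,V)$ and $(U',V')$ on $\{y<0\}$ gives $\P(V<0)\mu(dx)=\P(W>x)\alpha(dx)$. Thus $\P(W>x)\propto e^{-\sigma x}$ for $\mu$-almost every $x$, which is impossible as $x\to-\infty$. The argument above therefore also applies after reflection, and gives $\tau$.

Suppose a coset of $m\Z$ carries $\mu$. By \eqref{cond}, this coset carries $K_w$ for a sequence of $w\to-\infty$. For such $w$, on the event $\{A-B>w\}$ the variable $B$ lies in a single coset of $m\Z$. So a single coset carries $\beta$, and hence $\nu$. By symmetry $G_\mu=G_\nu$, and we may normalise so that this group $G$ is $\R$ or $\Z$ and carries all four measures. Finally, if $t_n\in G$ then $\Phi=\Phi_+$: for $G=\R$ because $\Phi_+$ is continuous, and for $G=\Z$ because $\Phi$ is constant on each interval $[j,j+1)$. This proves \eqref{rv}.
\end{proof}

Given $\kappa>0$, call $\theta:G\to(0,\infty)$ \emph{admissible} if
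\begin{itemize}
\item $\theta(w)$ is non-increasing, $e^{\kappa w}\theta(w)$ is non-decreasing, and neither is constant;
\item $\theta(w)=\Theta(e^{-\kappa w})$ for a convex function $\Theta$ on $(0,\infty)$.
\end{itemize}
Such a $\theta$ is locally Lipschitz. By convexity, $\Theta$ grows at least linearly. Also $\Theta(0+)>0$, since otherwise $\Theta(z)/z$ would be non-decreasing, making $e^{\kappa w}\theta(w)$ constant. Hence
\begin{equation}\label{lower}
\inf_{w\in G}\frac{\theta(w)}{1\vee e^{-\kappa w}}>0 .
\end{equation}

\begin{prop}\label{reduce}
With $\kappa:=\sigma+\tau$, the basic equation \eqref{basic} holds for an admissible $\theta$. Moreover, there are constants $N_t>0$ such that, as $t\to\infty$ in $G$,
\begin{equation}\label{Tlim}
T(x-t,y-t)/N_t\to e^{\kappa x}\theta(x-y),\qquad x,y\in G .
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda$ be the law of $W$. By \eqref{cond},
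\[\P(U\le-t,\,W\in dw)=T(-t,-t-w)\,\lambda(dw).\]
Let $\chi$ be continuous and supported in $[-L,L]$, with $L\in G$. On $\{U\le-t\}$, the variable $\chi(W)$ vanishes unless $V\le L-t$. By \eqref{rv}, conditionally on $U\le -t$ and $V\le L-t$, the pair $(U+t,V+t)$ converges in law, and the limit has density proportional to $e^{\tau x+\sigma y}$ on $\{x\le0,\,y\le L\}$. It follows that
\[\frac{\E[\chi(W);\,U\le-t]}{F_\mu(-t)F_\nu(-t)}\to C\int\chi(w)e^{-\sigma w}\,dw ,\]
where $C>0$ depends only on $\sigma,\tau,G$. Put $N_t:=CF_\mu(-t)F_\nu(-t)$ and $\theta_t(w):=T(-t,-t-w)/N_t$. We have shown that $\theta_t\lambda\to e^{-\sigma w}dw$ vaguely.

The functions $\theta_t$ are non-increasing. They are locally bounded as $t\to\infty$, because $\lambda$ charges every half-line $(-\infty,w)$. By Helly's theorem they have subsequential pointwise limits, and by bounded convergence any such limit $\theta$ satisfies $\theta\lambda=e^{-\sigma w}dw$. Being non-increasing, $\theta$ must be everywhere positive, and so
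\begin{equation}\label{lawW}
\lambda(dw)=e^{-\sigma w}\theta(w)^{-1}dw .
\end{equation}
Any two limits thus agree almost everywhere, and $\theta_t\to\theta$ at the continuity points of $\theta$. Since
\[T(x-t,y-t)=N_{t-x}\,\theta_{t-x}(x-y),\qquad N_{t-x}/N_t\to e^{\kappa x},\]
we obtain \eqref{Tlim} whenever $x-y$ is a continuity point. As $T$ is non-decreasing in $x$, so is $e^{\kappa w}\theta(w)$ on these points. For $G=\R$ this rules out jumps of $\theta$, so \eqref{Tlim} holds everywhere. Neither $\theta$ nor $e^{\kappa w}\theta$ is constant, since $\lambda$ is finite.

For $0<\delta\in G$, the $\pi$-measure of $(x,x+\delta]\times(y,y+\delta]$ is
\[T(x+\delta,y)+T(x,y+\delta)-T(x,y)-T(x+\delta,y+\delta)\ge0 .\]
Write $\theta(w)=\Theta(z)$ with $z=e^{-\kappa w}$, and let $a=e^{\kappa\delta}$. By \eqref{Tlim}, $(1+a)\Theta(z)\le a\Theta(z/a)+\Theta(az)$. That is, $\Theta(z)$ lies below the chord from $z/a$ to $az$. For $G=\R$, this and continuity give convexity. For $G=\Z$, it gives convexity of the linear interpolation. So $\theta$ is admissible.

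Splitting according to whether $A\le B+w$ shows that, in the coordinates $(x,w)=(x,x-y)$,
\begin{equation}\label{kernel}
K_w(dx)\,dw=\P(A\in dx,\,B\ge y)\,dy+\P(A>x,\,B\in dy)\,dx .
\end{equation}
Now substitute Lemma \ref{tails} and \eqref{lawW} into $\mu(dx)\nu(dy)=K_w(dx)\lambda(dw)$. This gives \eqref{basic} up to a constant factor, which we absorb by rescaling $\theta$ and $N_t$.
\end{proof}

The limit \eqref{Tlim} often allows $\theta$ to be computed from the dependence structure alone.

\begin{lem}\label{shape}
If $T(x,y)\sim F_\alpha(x)\vee F_\beta(y)$ as $x,y\to-\infty$, then $\theta(w)=c_1\vee c_2e^{-\kappa w}$. If instead $T(x,y)\sim F_\alpha(x)+F_\beta(y)$, then $\theta(w)=c_1+c_2e^{-\kappa w}$. In both cases $c_1,c_2>0$, and $c_1=c_2$ if $F_\alpha=F_\beta$ near $-\infty$.
\end{lem}

\begin{proof}
We have $F_\alpha(-t)\propto e^{-\sigma t}F_\mu(-t)\,\E[e^{\sigma(U+t)}\mid U\le-t]$, and by \eqref{rv} the last factor has a positive limit. So $F_\alpha(x-t)/F_\alpha(-t)\to e^{\kappa x}$, and likewise for $\beta$. In \eqref{Tlim}, pass to a subsequence along which the bounded quantities $F_\alpha(-t)/N_t$ and $F_\beta(-t)/N_t$ converge, to $c_1$ and $c_2$ say. This gives the formulae, and admissibility gives $c_1,c_2>0$.
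\end{proof}

\section{Stationary measures}\label{s4}

\subsection{Arbitrary edge weights}

Taking marginals of the two terms on the right of \eqref{basic} shows that, whenever this equation holds,
\begin{equation}\label{ac}
\P(A>x)\,dx\ll\alpha,\qquad\P(B\ge y)\,dy\ll\beta .
\end{equation}
In particular, $\supp\alpha=\{x\in G:x\le a_+\}$ and $\supp\beta=\{y\in G:y\le b_+\}$.

\begin{thm}\label{main}
A probability measure $\pi$ on $\R^2$ has a non-trivial solution if and only if, up to equivalence, it is of one of the following two mutually exclusive kinds.
\begin{itemize}
\item[(i)] $A\wedge B=0$ almost surely, and $\alpha$ is $\BExp(\rho,\zeta)$ or $\BGeo(p,\zeta)$.
\item[(ii)] $\pi$ is carried by $G^2$, where $G\in\{\R,\Z\}$, and satisfies \eqref{basic} for some $\kappa>0$ and admissible $\theta$.
\end{itemize}
In case (i), the non-trivial solutions are those of (F1) with $\sigma>0$, or of (F2) with $q\in(0,1)$, together with the corresponding reflected family if $\beta$ too is a dilate of a $\BExp$ or $\BGeo$ law. In case (ii), the pair $(\kappa,\theta)$ is unique and the non-trivial solutions are exactly those at \eqref{tilt}. For these, $W$ has density proportional to $e^{-\sigma w}/\theta(w)$ on $G$.
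\end{thm}

\begin{proof}
Necessity follows from Propositions \ref{bdd} and \ref{reduce}. The weights are bounded below in case (i) and unbounded below in case (ii). So the cases are exclusive, and only one of the two propositions can apply to a given $\pi$. In Proposition \ref{bdd}, the translation is fixed by the requirement $\inf\supp\alpha=\inf\supp\beta=0$. This proves the claims about case (i).

Assume (ii). Let $\sigma\in(0,\kappa)$ and $\tau=\kappa-\sigma$. By \eqref{basic} and \eqref{kernel},
\[e^{-\sigma x}\alpha(dx)\,e^{-\tau y}\beta(dy)=e^{-\sigma w}\theta(w)^{-1}K_w(dx)\,dw .\]
The right-hand side has finite mass by \eqref{lower}. So \eqref{tilt} defines probability measures, they satisfy \eqref{cond}, and $W$ has the stated law. The support of $\alpha$ determines $G$. Moreover, \eqref{basic} determines the continuous function $e^{-\kappa y}\theta(x-y)$ on $\supp\alpha\times\supp\beta$, and hence determines $\kappa$ and $\theta$. By Lemma \ref{tails} and Proposition \ref{reduce}, every non-trivial solution is therefore of the form \eqref{tilt}.
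\end{proof}

The next result shows that the class of admissible functions cannot be reduced, and that the laws in case (ii) form an infinite-dimensional set.

\begin{prop}\label{every}
Let $G=\R$ and $\kappa>0$. Up to a constant factor, every admissible $\theta$ occurs in \eqref{basic} for some $\pi$.
\end{prop}

\begin{proof}
Normalise so that $\theta(\infty)=1$, and let $\Theta'$ be the left derivative of $\Theta$. For $z\in(0,1)$, the function $t\mapsto t\Theta'(tz)/\Theta(t)$ is non-decreasing, with limits $0$ and $1$ at $0$ and $\infty$. We may thus take $e^{\kappa B}$ uniform on $(0,1)$, and let $\P(A>x\mid e^{\kappa B}=z)$ be the value of this function at $t=e^{-\kappa x}$. Integrating over $z$ gives $T(x,y)=\theta(x-y)/\theta(x)$ for $y\le0$. Hence $F_\alpha=1/\theta$ and $K_w(dx)=\theta(w)\one_{\{x\le w\}}\alpha(dx)$. By \eqref{kernel}, this is \eqref{basic} with $\theta/\kappa$ in place of $\theta$.
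\end{proof}

\begin{cor}\label{indep}
Let $A$ and $B$ be independent and non-constant. A non-trivial solution exists if and only if, after a translation and dilation, they take values in $G\in\{\R,\Z\}$ and
\[\P(A>x)\,dx=(c_2e^{-\kappa x}-d)\,\alpha(dx),\qquad\P(B\ge y)\,dy=(c_1e^{-\kappa y}+d)\,\beta(dy)\]
for some $\kappa,c_1,c_2>0$ and $d\in\R$.
\end{cor}

\begin{proof}
Case (i) of Theorem \ref{main} would make one weight constant. In case (ii), Lemma \ref{shape} gives $\theta(w)=c_1+c_2e^{-\kappa w}$. Equation \eqref{basic} then says that $c_2e^{-\kappa x}+c_1e^{-\kappa y}$ is the sum of the two densities provided by \eqref{ac}. Separating variables gives the stated equations. Conversely, they imply \eqref{basic} with this $\theta$.
\end{proof}

\begin{rem}
For $G=\R$ we may normalise to $\kappa=c_1=c_2=1$, and then
\[\P(A>x)=\big((1-de^x)^+\big)^{1/d},\qquad\P(B>x)=\big((1+de^x)^+\big)^{-1/d},\]
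both being read as $\exp(-e^x)$ when $d=0$. If $d\ne0$, exactly one weight is bounded above. So, up to equivalence, the only non-lattice model with i.i.d.\ edge weights and a non-trivial solution is the negative of the Gumbel last passage percolation of \cite{Co}.
\end{rem}

\subsection{Functionally related edge weights}

\begin{thm}\label{rigid}
Suppose that $B$ is a Borel function of $A$, or that $(A,B)=(u(X),v(X))$ with $u$ and $v$ monotone. Then $(\mu,\nu)$ is a non-trivial solution if and only if $(\pi,\mu,\nu)$ is equivalent to one of (F1)--(F4).
\end{thm}

We first check that (F3) and (F4) are solutions. In (F3) let $\kappa=\sigma+\tau$ and $\xi=1$. In (F4) let $e^{-\kappa}=qr$ and $\xi=1-\eta+\eta e^{-\kappa}\in(e^{-\kappa},1]$. In both cases, $K_w$ is the law of $B+w$ for $w\le0$, and of $A\wedge w$ for $0<w\in G$. If $c$ is the normalising constant in the law of $Y$, then
\begin{equation}\label{three}
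\begin{gathered}
c\,\beta(dy)=e^{\kappa y}dy\quad(y<0),\qquad c\,\alpha(dx)=\xi e^{\kappa x}dx\quad(x\le0),\\
c\,\beta\{0\}\,\alpha(dx)=\P(A\ge x)\,dx\quad(x>0).
\end{gathered}
\end{equation}
These three identities give \eqref{basic} on $\{y<x\wedge0\}$, $\{x\le y\le0\}$ and $\{x>y=0\}$ respectively, with
\begin{equation}\label{max}
\theta(w)=c\,(1\vee\xi^{-1}e^{-\kappa w}).
\end{equation}
Both sides of \eqref{basic} vanish on $\{y>0\}$. The tilts \eqref{tilt} are the listed measures, with $q=e^{-\sigma}$ in (F4).

For the converse, by Theorem \ref{main} it suffices to take $\pi$ as in case (ii) and identify it with the law in (F3) or (F4). We assume (ii) for the rest of this subsection. We write $c:=\theta(\infty)>0$ and, if $G=\Z$, $\alpha_x:=\alpha\{x\}$ and $\beta_y:=\beta\{y\}$. Call $\pi$ \emph{comonotone} if $A$ and $B$ can be realised as non-decreasing functions of one random variable. After a preliminary lemma we classify the comonotone laws, and then reduce the other cases to this one.

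\begin{lem}\label{quadrant}
If $x_0,y_0\in G$ and $\P(A\ge x_0)>0=\P(A\ge x_0,\,B<y_0)$, then $\theta=c$ on $(x_0-y_0,\infty)$, and $c\,\beta(dy)=e^{\kappa y}dy$ on $(-\infty,y_0)$.
\end{lem}

\begin{proof}
On $\{x\ge x_0,\,y<y_0\}$, the right-hand side of \eqref{basic} is $\alpha(dx)\,dy$. Hence
\[\beta(dy)=e^{\kappa y}\theta(x-y)^{-1}dy\qquad\text{on }(-\infty,y_0)\]
for $\alpha$-almost every $x\ge x_0$, and by continuity for every $x\in G$ with $x_0\le x\le a_+$. If $x_0<a_+$, comparing $x_0$ with a larger $x$ shows that the monotone function $\theta$ is periodic, and so constant, on $(x_0-y_0,\infty)$. If $x_0=a_+$, then \eqref{basic} and \eqref{kernel} give, for almost every $w>x_0-y_0$,
\[1=K_w(G)=\int\frac{\theta(w)}{\theta(w+x_0-x)}\,\alpha(dx).\]
The integrand is at least $1$, so it equals $1$ almost surely. As $\alpha$ is unbounded below, $\theta(w)=c$.
\end{proof}

\begin{lem}\label{como}
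If $\pi$ is comonotone, then it is equivalent to the law in (F3) or (F4).
\end{lem}

\begin{proof}
After a reflection, $\alpha\{a_+\}\le\beta\{b_+\}$, where an infinite endpoint has mass zero. For each $y<b_+$ there is then $x_0\in G$ with $0<\P(A\ge x_0)\le\P(B>y)$. These two events are nested, so $\P(A\ge x_0,\,B\le y)=0$. By Lemma \ref{quadrant}, $c\,\beta(dy)=e^{\kappa y}dy$ on $(-\infty,b_+)$. Thus $b_+$ is finite, and we translate it to $0$. Since $T=F_\alpha\vee F_\beta$, Lemma \ref{shape} lets us translate $A$ so that \eqref{max} holds, with $\xi=1$ if $G=\R$ and $\xi\in(e^{-\kappa},1]$ if $G=\Z$. A comonotone law is determined by its marginals, so it remains to identify these.

Let $G=\R$, define $\rho\in(0,\infty]$ by $1/\rho=c\beta\{0\}$, and fix a solution \eqref{tilt}. Then $\beta$, $\nu$ and the law $\AL(\sigma,\kappa-\sigma)$ of $W$ are as in (F3). The characteristic function of $W$ has no zeros, so the laws of $W$ and $V$ determine $\mu$. Hence $\mu$ and $\alpha$ are also as in (F3).

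Let $G=\Z$. At $y=0$, equation \eqref{basic} reads
\[\theta(x)\alpha_x\beta_0=\P(A\ge x,\,B=0)=\P(A\ge x)\wedge\beta_0 .\]
For $x\le0$ this gives $c\alpha_x\le\xi e^{\kappa x}$. Summing, $\P(A<x)\le\P(B<0)$, so the minimum equals $\beta_0$ and in fact $c\alpha_x=\xi e^{\kappa x}$. Consequently $\P(A\le0)=\xi e^\kappa\P(B<0)>\P(B<0)$, and so $c\beta_0\alpha_x=\P(A\ge x)$ for $x\ge1$. We have now obtained \eqref{three}. If $a_+\ge1$, its last identity shows that $c\beta_0\ge1$. If $a_+=0$, then $\alpha_0\le\beta_0$ and $\P(A<0)=\xi\P(B<0)$ force $\xi=1$, so $c\beta_0=c\alpha_0=1$. Either way, $c\beta_0=1/(1-p)$ for some $p\in[0,1)$. Given $\kappa,p,\xi$, the identities \eqref{three} determine the probability measures $\alpha$ and $\beta$, which are therefore those of (F4).
\end{proof}

\begin{lem}\label{counter}
It is impossible that $(A,B)=(u(X),v(X))$ with one of $u,v$ non-decreasing and the other non-increasing.
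\end{lem}

\begin{proof}
Here $T=1\wedge(F_\alpha+F_\beta)$. For $x<a_+$ and $y<b_+$, any solution \eqref{tilt} gives
\[1-T(x,y)=\P(A>x,\,B>y)\ge\P(U'>x,\,V'>y)>0 .\]
So $T=F_\alpha+F_\beta$ there, which means that $\P(A<a_+,\,B<b_+)=0$. Both weights therefore have an atom at their upper endpoint. Then $W$ has an atom, and so $G=\Z$. Translate so that $a_+=b_+=1$. By Lemma \ref{shape}, $\theta(w)=c_1+c_2e^{-\kappa w}$. Equation \eqref{basic} at $(1,0)$ gives $(c_1+c_2e^{-\kappa})\alpha_1\beta_0\le\alpha_1$, so $c_1<1/\beta_0$. At $(0,1)$ it similarly gives $c_2<1/\alpha_0$. But at $(0,0)$ it gives $(c_1+c_2)\alpha_0\beta_0=\alpha_0+\beta_0$, a contradiction.
\end{proof}

\begin{lem}\label{graphZ}
If $G=\Z$ and $B=\gamma(A)$, then $\pi$ is comonotone.
\end{lem}

\begin{proof}
With $\Psi(x,y):=e^{-\kappa y}\theta(x-y)$, equation \eqref{basic} becomes
\begin{equation}\label{L}
\P(A>x,\,B=y)=\alpha_x\big(\Psi(x,y)\beta_y-\one_{\{y\le\gamma(x)\}}\big).
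\end{equation}
We first check that Lemma \ref{quadrant} applies. If $a_+<\infty$, take $(x_0,y_0)=(a_+,\gamma(a_+))$. Otherwise choose $x$ with $\alpha_{x+1}<\alpha_x$. For $y<y_0:=\gamma(x)\wedge\gamma(x+1)$, the left-hand side of \eqref{L} is the same at $x$ and $x+1$. Since $\Psi(x+1,y)\le\Psi(x,y)$, it must vanish, and we take $x_0=x+1$.

By that lemma, we may translate $B$ so that $0$ is the least $y$ with $c\beta_y\ne e^{\kappa y}$, and then translate $A$ so that $\theta(-1)>\theta(0)=c$. For $x<0$ we have $K_0\{x\}=\Psi(x,x)\alpha_x\beta_x=\alpha_x$. So $A\wedge B\wedge0$ and $A\wedge0$ have the same law, and being ordered they are almost surely equal. That is, $A\le B$ on $\{B<0\}$. If $y<0$ and $\alpha_{y-1}>0$, then \eqref{L} gives
\[\P(A=B=y)=\P(A>y-1,\,B=y)\ge\alpha_{y-1}\big(\theta(-1)/c-1\big)>0 .\]
By induction this holds for every $y<0$. Thus $B=A$ on $\{A<0\}$, and $B\ge0$ on $\{A\ge0\}$. If $b_+\le0$, then $B=A\wedge0$ and we are done.

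Suppose $b_+\ge1$, so that $a_+\ge0$. Lemma \ref{shape} gives $\Psi(x,y)=ce^{-\kappa(x\wedge y)}$. If $x\le y$ and $\P(A<x,\,B=y)=0$, we can therefore rewrite \eqref{L} as
\[(ce^{-\kappa x}\alpha_x-1)\beta_y=\alpha_x\one_{\{y<\gamma(x)\}} .\]
Taking $(x,y)=(0,\gamma(0))$ gives $c\alpha_0=1$, and then taking $(0,0)$ gives $\gamma(0)=0$. Hence $a_+\ge1$, and taking $(1,1\vee\gamma(1))$ gives $c\alpha_1=e^\kappa$. In particular $\alpha_1>\alpha_0$. By \eqref{L},
\[\alpha_0(c\beta_0-1)=\P(A>0,\,B=0)\ge\P(A>1,\,B=0)=\alpha_1(c\beta_0-1)\ge0 .\]
So $c\beta_0=1$, contrary to our choice of translation.
\end{proof}

\begin{lem}\label{graphR}
If $G=\R$ and $B=\gamma(A)$ with $\gamma$ Borel, then $\pi$ is comonotone.
\end{lem}

\begin{proof}
We may assume $\kappa=1$ and $\gamma\le b_+$. An unqualified `a.e.' refers to Lebesgue measure. By \eqref{ac}, Lebesgue measure on $(-\infty,a_+)$ has a density $f$ with respect to $\alpha$, and Lebesgue measure on $(-\infty,b_+)$ has a density $g$ with respect to $\beta$. Note that $g>0$ a.e.\ on $(-\infty,b_+)$. With $Q_y(x):=\P(A>x\mid B=y)$, equation \eqref{basic} becomes
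\begin{equation}\label{C}
e^{-y}\theta(x-y)=g(y)\one_{\{y\le\gamma(x)\}}+f(x)Q_y(x).
\end{equation}
This holds $\alpha\times\beta$-a.e., and hence a.e.\ on $\{x<a_+,\,y<b_+\}$. On a Lebesgue-null set $f$ vanishes $\alpha$-a.e., so
\begin{equation}\label{N}
\gamma=b_+\quad\alpha\text{-a.e.\ on every Lebesgue-null set.}
\end{equation}

\emph{Step 1: a differential equation.} Let $w_0:=\inf\{w:\theta(w)=c\}\in(-\infty,\infty]$ and $x_*:=a_+\wedge(w_0+b_+)$. We claim that for a.e.\ $x<x_*$ there is $\omega(x)\in\R$ such that
\begin{equation}\label{D}
\theta(x-y)+\omega(x)\theta'(x-y)=e^yg(y)\one_{\{y\le\gamma(x)\}}\qquad\text{for a.e.\ }y<b_+ .
\end{equation}
The set $\gamma^{-1}(y)$ is Lebesgue-null for all but countably many $y$. So, for a.e.\ $y<b_+$, the monotone function $Q_y$ has derivative zero a.e. Eliminating $f$ from \eqref{C} gives, for a.e.\ $y,y'<b_+$ and $x<a_+$,
\[Q_{y'}(x)\big(e^{-y}\theta(x-y)-g(y)\one_{\{y\le\gamma(x)\}}\big)=Q_y(x)\big(e^{-y'}\theta(x-y')-g(y')\one_{\{y'\le\gamma(x)\}}\big).\]
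Two a.e.\ differentiable functions that agree on a measurable set have equal derivatives a.e.\ on that set. Apply this on each of the four sets of $x$ on which both indicators are constant. We obtain, a.e.,
\[Q_{y'}(x)\,e^{-y}\theta'(x-y)=Q_y(x)\,e^{-y'}\theta'(x-y').\]
If $x<x_*$, then $\theta'(x-y')\ne0$ for a set of $y'<b_+$ of positive measure. So $y\mapsto Q_y(x)$ is a.e.\ a multiple of $e^{-y}\theta'(x-y)$, and \eqref{D} follows from \eqref{C}.

\emph{Step 2: the form of $\theta$.} The set $E:=\{x<x_*:\gamma(x)<b_+\}$ has positive Lebesgue measure. Otherwise, by \eqref{N}, $B=b_+$ on $\{A<x_*\}$, so that $T=F_\alpha+F_\beta$ near $(-\infty,-\infty)$. Lemma \ref{shape} would then give $w_0=\infty$ and $x_*=a_+$, and by \eqref{N} the weight $B$ would be constant.

Let $x\in E$ satisfy \eqref{D}. On the interval $(x-b_+,x-\gamma(x))$ we have $\theta+\omega(x)\theta'=0$. Thus $\omega(x)\neq0$, and $\Theta(z)\propto z^{1/\omega(x)}$ on an interval. The monotonicity conditions on $\theta$ put this exponent in $(0,1]$, and convexity then gives $\omega(x)=1$. The function $\iota:=\theta+\theta'=\Theta(z)-z\Theta'(z)$ is non-negative and non-decreasing in $w$. So \eqref{D} shows that $x-\gamma(x)=\sup\{w:\iota(w)=0\}$. We translate $A$ so that this number is $0$. Then $\gamma(x)=x$ for a.e.\ $x\in E$.

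Comparing \eqref{D} at two points of $E$ shows that $\iota$ is a.e.\ periodic, and hence constant, on $(0,\infty)$. Therefore, for some $c'\ge0$,
\[\theta(w)=c+c'e^{-w}\quad(w\ge0),\qquad\theta(w)=(c+c')e^{-w}\quad(w\le0).\]
In particular, $w_0=\infty$ if $c'>0$, and $w_0=0$ if $c'=0$.

\emph{Step 3: $B=A$ on $\{A<m\}$, where $m:=a_+\wedge b_+\le x_*$.} Suppose $x<m$ satisfies \eqref{D} with $\gamma(x)=b_+$. Then $g$ is a.e.\ constant on $(x,b_+)$, while $g(y)-ce^{-y}$ is a.e.\ constant on $(-\infty,x)$. This can happen for at most one $x$. So a.e.\ $x<m$ lies in $E$ and has $\gamma(x)=x$, and \eqref{D} gives $g(y)=ce^{-y}$ for a.e.\ $y<m$. This in turn excludes the exceptional $x$. On the singular part of $\alpha$, \eqref{C} gives \eqref{D} with $\omega=0$ and $\gamma=b_+$. Hence that part does not charge $(-\infty,m)$, and the claim follows.

\emph{Step 4: $B=b_+$ on $\{A\ge m\}$.} If $a_+\le b_+$, this follows from \eqref{N}, so let $m=b_+<a_+$. If $c'>0$, then $x_*=a_+$, and a.e.\ $x\in E$ satisfies $x=\gamma(x)<b_+$. The claim again follows from \eqref{N}. Finally, let $c'=0$. By Step 3, for $\beta$-a.e.\ $y<b_+$ we have $Q_y=1$ on $(-\infty,y)$ and $Q_y=\P(A\ge b_+\mid B=y)$ on $[y,b_+)$. The first fact and \eqref{C} give $f(x)=ce^{-x}$ for a.e.\ $x<b_+$. The second then turns \eqref{C} into
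\[ce^{-y}=g(y)+ce^{-x}\,\P(A\ge b_+\mid B=y)\qquad\text{for a.e.\ }x\in(y,b_+).\]
So this conditional probability vanishes for $\beta$-a.e.\ $y<b_+$, as required.

By Steps 3 and 4, $B$ is almost surely a non-decreasing function of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Proposition \ref{bdd} and the computation at \eqref{three} show that (F1)--(F4) are solutions. Conversely, case (i) of Theorem \ref{main} gives (F1) or (F2). In case (ii), Lemmas \ref{counter}--\ref{graphR} show that $\pi$ is comonotone. Lemma \ref{como} and \eqref{tilt} then give (F3) or (F4).
\end{proof}

\subsection{The four zero-temperature limits}

We now return to the maps of \cite{CS}. Let $(X,U,V)\sim\tilde\mu\times\mu\times\nu$. Take parameters $\rho,\sigma,\tau,m\in(0,\infty)$, $\ell\in\R$, $p\in[0,1)$ and $q,r\in(0,1)$, and let $\zeta$ be as in (F1) or (F2). We distinguish three types of triplet.
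\begin{itemize}
\item[I.] The variables $(\ell-X,\ell-U,\ell-V)/m$ have laws
\[\big(\Exp(\sigma+\tau),\Exp(\tau),\Exp(\sigma)\big)\quad\text{or}\quad\big(\Geo(qr),\Geo(r),\Geo(q)\big).\]
\item[II.] The variables $(X-\ell,U-\ell,V)/m$ have laws
\begin{gather*}
\big(\BExp(\rho,\zeta),\BExp(\rho+\sigma,\zeta),\AL(\rho,\sigma)\wedge0\big)\\
\text{or}\quad\big(\BGeo(p,\zeta),\BGeo(pq,\zeta/q),\dAL(p,q)\wedge0\big).
\end{gather*}
\item[III.] The variables $(X,U,V)/m$ have laws
\begin{gather*}
\big(\AL(\rho,\sigma+\tau),\AL(\rho+\sigma,\tau),\AL(\rho,\sigma)\wedge0\big)\\
\text{or}\quad\big(\dAL(p,qr),\dAL(pq,r),\dAL(p,q)\wedge0\big).
\end{gather*}
\end{itemize}

\begin{thm}\label{four}
Suppose neither $\mu$ nor $\nu$ is a point mass.
\begin{itemize}
\item[(a)] $R^\z_{(0,1)}$ satisfies \eqref{inv} if and only if $(X,U,V)$ is of type I.
\item[(b)] $R^\z_{(1,0)}$ satisfies \eqref{inv} if and only if $(X,U,V)$ is of type II.
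\item[(c)] $R^\z_{(1,1)}$ satisfies \eqref{inv} if and only if $(X,U,V)$ is of type I with $\ell\le0$, of type II with $\ell\ge0$, or of type III.
\item[(d)] $\tilde R^\z_{(1,-1)}$, on $\R\times[0,\infty)\times(-\infty,0]$, satisfies \eqref{inv} if and only if $(X^-,U,V)$ is of type II with $\ell\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
In (a)--(c), $A=X$ and $B$ is a non-decreasing function of $A$. We check which of the families in Theorem \ref{rigid} have the required form.

In a comonotone instance of (F1) or (F2), the events $\{A>0\}$ and $\{B>0\}$ are disjoint and nested, so $B=0$. A non-constant $A$ comes with a constant $B$ never in (a), always in (b), and in (c) exactly when $X\ge0$. This gives the solutions of type II. The reflected families do not occur, because a constant $A$ would make $B$ constant.

In (F3) and (F4) neither weight is constant, so these do not occur in (b). In (a) and (c), $A=B$ whenever $A<0$. This forces $\eta=0$ and a common translation $\ell$ of the two weights. Since $A\ge B$, a reflected version occurs only if $Y\le0$, and in that case reflection preserves the family. Thus $X=\ell+mY$ and $B=X\wedge\ell$. In (a) we need $Y\le0$, which is type I. In (c) we need $X\wedge\ell=X\wedge0$. As $\sup\supp\tilde\mu\ge\ell$, this holds exactly when $\ell=0$, or when $\ell<0$ and $Y\le0$.

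Finally, in (d) we have $A\wedge B=0$ and $U\ge0\ge V$, so $(U',V')=R^\z_{(1,0)}(X^-,U,V)$. The claim follows from (b).
\end{proof}

\begin{rem}
The solutions in \cite[Theorem 4.7(b)]{CS} have $\zeta=0$ in the continuous case and $\zeta=1/p$ in the discrete case. The solution of \cite{CG} that is quoted in \cite[Section 6]{CS} is the discrete triplet of type II with $p=0$, $\ell=-1$ and $m=1$. Note also that $\ell$ need not be a multiple of $m$, even in (a), and that in (d) the mass of $\tilde\mu$ on $[0,\infty)$ may be distributed arbitrarily.
\end{rem}

\section{Open problems}\label{s5}

We close with three questions that the results above do not answer.
\begin{enumerate}
\item Suppose $\pi$ is as in Theorem \ref{main}(ii) with $G=\R$, and is carried by a smooth curve that is neither monotone nor a graph. Must it still be equivalent to the law in (F3)?
\item Is (F4) with $\eta>0$ solvable in other senses, for instance by the Bethe ansatz?
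\item We have considered only solutions of the product form \eqref{inv}. For which $\pi$ in Theorem \ref{main}(ii) does \eqref{tilt} give all the ergodic, translation-invariant stationary measures?
\end{enumerate}

\appendix
\section{Probability distributions}

Each law below is obtained by dividing the given measure by its total mass, which we call its normalising constant. We take $\rho,\sigma>0$, $p\in[0,1)$, $q\in(0,1)$ and $0^0=1$. The parameters $p,q$ of the discrete laws are common ratios. An expression such as $\AL(\rho,\sigma)\wedge0$ denotes an image law.
\begin{description}
\item[Bernoulli-exponential] For $\zeta\ge0$, $\BExp(\rho,\zeta)$ is given by $\zeta\delta_0+e^{-\rho x}\one_{\{x>0\}}dx$. We write $\Exp(\rho):=\BExp(\rho,0)$.
\item[Bernoulli-geometric] For $\zeta>0$, $\BGeo(p,\zeta)$ has weight $\zeta$ at $0$ and $p^{j-1}$ at each integer $j\ge1$.
\item[Geometric and Bernoulli] $\Geo(q)$ has weight $q^j$ at each integer $j\ge0$, and $\Ber(\eta):=(1-\eta)\delta_0+\eta\delta_1$.
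\item[Asymmetric Laplace] $\AL(\rho,\sigma)$ is given by $(e^{-\rho x}\one_{\{x>0\}}+e^{\sigma x}\one_{\{x<0\}})dx$. We set $\AL(\infty,\sigma):=-\Exp(\sigma)$.
\item[Discrete asymmetric Laplace] $\dAL(p,q)$ has weight $p^j$ at each integer $j\ge0$ and $q^{-j}$ at each integer $j<0$.
\end{description}

\begin{thebibliography}{99}
\bibitem{BN} K.~B. Bao and C. Noack, \emph{Characterizations of the generalized inverse Gaussian, asymmetric Laplace, and shifted (truncated) exponential laws via independence properties}, arXiv:2107.01394.
\bibitem{BC} G. Barraquand and I. Corwin, \emph{Random-walk in beta-distributed random environment}, Probab. Theory Related Fields \textbf{167} (2017).
\bibitem{CN} H. Chaumont and C. Noack, \emph{Characterizing stationary $1+1$ dimensional lattice polymer models}, arXiv:1708.07187.
\bibitem{CG} F. Ciech and N. Georgiou, \emph{A large deviation principle for last passage times in an asymmetric Bernoulli potential}, preprint, 2018.
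\bibitem{Co} I. Corwin, \emph{Francis Comets' Gumbel last passage percolation}, arXiv:2306.17060.
\bibitem{Cr} G.~B. Crawford, \emph{Characterization of geometric and exponential distributions}, Ann. Math. Statist. \textbf{37} (1966), 1790--1795.
\bibitem{CS} D.~A. Croydon and M. Sasada, \emph{On the stationary solutions of random polymer models and their zero-temperature limits}, arXiv:2104.03458.
\bibitem{DMO} M. Draief, J. Mairesse and N. O'Connell, \emph{Queues, stores, and tableaux}, arXiv:0707.4104.
\bibitem{KSZ} B. Ko{\l}odziejek, E. Sorensen and X. Zeng, \emph{KPZ and Edwards-Wilkinson scale fluctuation bounds for a generalized class of lattice growth models}, arXiv:2612.24334.
\bibitem{KNS} H. Kondo, S. Nakajima and M. Sasada, \emph{Ultra-discretization of Yang-Baxter maps, probability distributions and independence preserving property}, arXiv:2504.21359.
\bibitem{M} J.~B. Martin, \emph{Batch queues, reversibility and first-passage percolation}, arXiv:0902.2026.
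\bibitem{Res} S.~I. Resnick, \emph{Extreme values, regular variation, and point processes}, Springer, 1987.
\bibitem{T} T. Thiery, \emph{Stationary measures for two dual families of finite and zero temperature models of directed polymers on the square lattice}, arXiv:1604.07995.
\end{thebibliography}

\end{document}
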